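\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Open}{\mathbf{Open}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\e}{\varepsilon}
\newcommand{\inv}{^{-1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\colim}{colim}

\title{A Direct Proof of Convergence between\\ Categorical Reeb Space and Mapper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Reeb space records the components of the fibers of a multivariate map, and
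mapper is its discrete counterpart, built from a cover of the range. A theorem
of Munch and Wang bounds the interleaving distance between their categorical
representations by the resolution of the cover. Most of the original proof is
spent computing the colimit that defines the representation of mapper.

In this paper, we prove the theorem without computing that colimit. An element
of the colimit is represented by a point labeled with a simplex of the nerve.
One interleaving map erases the label, and the other attaches an arbitrary one.
The verification takes half a page, starts from the definitions, and works for
every space and every open cover. It also closes a gap: we show by example that
the original formula for the colimit fails in general.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subparagraph*{Motivation and prior work.}
Several measurements on a common domain form a map $f:\X\to\R^d$. The Reeb
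space~\cite{EHP} summarizes such a map by the components of its fibers.
Mapper~\cite{SMC} uses preimages of cover elements in place of fibers, and one
expects the two summaries to be close when the cover is fine. Munch and
Wang~\cite{MW} made this precise, addressing a question of Dey, M\'emoli and
Wang~\cite{DMW}. Building on the treatment of Reeb graphs by de Silva, Munch
and Patel~\cite{SMP}, they represented both summaries as functors on the open
sets of $\R^d$, and bounded the interleaving distance between these functors by
the resolution of the cover~\cite[Theorem~4.1]{MW}.\footnote{Statement numbers
for~\cite{MW} refer to the arXiv version.}

Their argument has two stages. The value of the mapper functor on an open set
$I$ is a colimit. The first stage~\cite[Lemma~7.1]{MW} identifies it, naturally
in $I$, with $\pi_0f\inv(N(I))$, where $N(I)$ is the union of the cover
elements that meet $I$. This involves subdividing paths and following them by
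zigzags of simplices in the nerve. The second stage obtains an interleaving from
the inclusions $I\cap f(\X)\subseteq N(I)\subseteq I^\e$.

Later work has treated several variants. Curry, Mio, Needham, Okutan and
Russold~\cite{CMNOR} give a homological version for covers with one-dimensional
nerve, again by way of an identification over $N(I)$. For $d=1$, Brown,
Bobrowski, Munch and Wang~\cite{BBMW} prove a resolution bound for a different
mapper functor, which evaluates a cosheaf on
$\bigcup_{t\in I}\bigcap_{U_\alpha\ni t}U_\alpha$. Botnan, Curry and
Munch~\cite{BCM} approximate cosheaves on metric spaces by Kan extensions; as
they point out, their construction also differs from that of~\cite{MW}.
Recently, Pegoraro, Conforti and Carri\`ere~\cite{PCC} obtained half the
resolution as a bound for the classical mapper graph, with its vertices placed
at the midpoints of the cover intervals.

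\subparagraph*{Contributions.}
We give a one-stage proof of the theorem of Munch and Wang, for their functor,
in every dimension, and on all open sets (Theorem~\ref{thm:main}). The
interleaving is given by two explicit formulas. There is no intermediate
functor, no natural isomorphism to construct, and no zigzag of simplices. We
also show that the first stage of the original argument is false in the stated
generality, even when all the open sets involved are convex
(Examples~\ref{ex:line} and~\ref{ex:plane}).

Two ingredients of our proof are not new. The observation that a cover element
meeting $I$ lies in $I^\e$ is taken from~\cite{MW}. The use of local constancy
along a path is the standard way of showing that $\pi_0f\inv$ is a cosheaf;
see~\cite[Section~3]{SMP}. Both are proved in full below. Our point is that the
path argument is needed only over $I$ itself, and only to define a map, which
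does not have to be a bijection.

\section{Topological Notions}
\label{sec:topology}

\subparagraph*{Data.}
Throughout, $\X$ is a topological space and $f:\X\to\R^d$ is continuous. We
write $\pi_0$ for the set of path components. For an open set $I\subseteq\R^d$
and $\e>0$, the \emph{thickening} $I^\e$ consists of the points at distance less
than $\e$ from $I$. Note that $(I^\e)^\e=I^{2\e}$.

\subparagraph*{Cover and nerve.}
Let $\UU=\{U_\alpha\}_{\alpha\in A}$ be a family of open sets covering $f(\X)$.
Its \emph{resolution} is $\res(\UU)=\sup_\alpha\diam(U_\alpha)$. For a finite
nonempty $\sigma\subseteq A$, put $U_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha$,
so that $U_{\sigma\cup\tau}=U_\sigma\cap U_\tau$. The \emph{nerve} of $\UU$, and
its subcomplex associated with an open set $I$, are
\[
K=\{\sigma\mid U_\sigma\neq\emptyset\},
\qquad
K_I=\{\sigma\in K\mid U_\sigma\cap I\neq\emptyset\}.
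\]

\section{Categorical Notions}
\label{sec:categories}

\subparagraph*{Colimit.}
We use the usual construction of colimits of sets~\cite{MacLane}. The colimit of
a diagram of sets is their disjoint union, modulo the equivalence relation
generated by identifying each element with its images under the maps of the
diagram.

\subparagraph*{Interleaving.}
Let $\Open(\R^d)$ be the poset of open subsets of $\R^d$. A functor
$F:\Open(\R^d)\to\Set$ has a \emph{structure map}
$F[I\subseteq J]:F(I)\to F(J)$ for each inclusion.

\begin{definition}[{\cite[Definition~5.1]{MW}}]
\label{def:interleaving}
Functors $F,G:\Open(\R^d)\to\Set$ are \emph{$\e$-interleaved} if there are maps
$\phi_I:F(I)\to G(I^\e)$ and $\psi_I:G(I)\to F(I^\e)$, natural in $I$, with
\[
\psi_{I^\e}\circ\phi_I=F[I\subseteq I^{2\e}],
\qquad
\phi_{I^\e}\circ\psi_I=G[I\subseteq I^{2\e}].
\]
The \emph{interleaving distance} $d_I(F,G)$ is the infimum of all such $\e$,
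where $\inf\emptyset=\infty$.
\end{definition}

\section{Main Result Overview}
\label{sec:overview}

We recall the two functors compared in~\cite{MW} and give names to their
elements.

\subparagraph*{Categorical Reeb space.}
The functor $R=\CC(\X,f)$ is given by $R(I)=\pi_0f\inv(I)$. We write $[x]_I$ for
the path component of a point $x$ in $f\inv(I)$. The structure map for
$I\subseteq J$ is $[x]_I\mapsto[x]_J$.

\subparagraph*{Categorical mapper.}
The diagram $\CC_K(\X,f)$ consists of the sets $\pi_0f\inv(U_\sigma)$ for
$\sigma\in K$, and the maps $\pi_0f\inv(U_\tau)\to\pi_0f\inv(U_\sigma)$ induced
by inclusion for $\sigma\subseteq\tau$. It determines a functor
$M=\PP_K\CC_K(\X,f)$ on $\Open(\R^d)$ by
\[
M(I)=\colim_{\sigma\in K_I}\pi_0f\inv(U_\sigma).
\]
In other words, $M(I)$ is the set of pairs $(\sigma,x)$ with $\sigma\in K_I$ and
$x\in f\inv(U_\sigma)$, modulo the equivalence relation generated by two moves
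between such pairs:
\begin{itemize}
\item[(P)] $(\sigma,x)\sim(\sigma,y)$ if a path in $f\inv(U_\sigma)$ joins $x$
to $y$;
\item[(F)] $(\sigma,x)\sim(\tau,x)$ if $\sigma$ is a face of $\tau$.
\end{itemize}
The first move is the definition of $\pi_0$, and the second is that of the
colimit. We write $[\sigma,x]_I$ for the class of $(\sigma,x)$. The structure
map for $I\subseteq J$ comes from $K_I\subseteq K_J$ and is
$[\sigma,x]_I\mapsto[\sigma,x]_J$.

\subparagraph*{Comparing the two functors.}
The following is~\cite[Theorem~4.1]{MW}, without the assumptions made there that
$\X$ is compact and that $\UU$ is finite and good (its nonempty intersections
are contractible).

\begin{theorem}[Convergence]
\label{thm:main}
Let $f:\X\to\R^d$ be continuous, and let $\UU$ be an open cover of $f(\X)$ with
nerve $K$. Then $M$ and $R$ are $\e$-interleaved for every $\e>\res(\UU)$. In
particular,
\[
d_I\bigl(\CC(\X,f),\,\PP_K\CC_K(\X,f)\bigr)\leq\res(\UU).
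\]
\end{theorem}

\section{Convergence of Mapper to the Reeb Space}
\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\e>\res(\UU)$. We define $\phi_I:M(I)\to R(I^\e)$ by erasing the simplex,
and $\psi_I:R(I)\to M(I^\e)$ by choosing one:
\[
\phi_I[\sigma,x]_I=[x]_{I^\e},
\qquad
\psi_I[x]_I=[\sigma,x]_{I^\e}
\quad\text{for any $\sigma\in K$ with $f(x)\in U_\sigma$.}
\]

\emph{Step 1: $\phi_I$ is well defined.}
If $\sigma\in K_I$, then $U_\sigma$ meets $I$ and has diameter less than $\e$, so
$U_\sigma\subseteq I^\e$. Hence the point $x$, and any path used in a move (P),
lie in $f\inv(I^\e)$. A move (F) does not change $x$.

\smallskip
\emph{Step 2: $\psi_I$ is well defined.}
Let $x\in f\inv(I)$. Since $\UU$ covers $f(\X)$, some $U_\sigma$ contains $f(x)$.
If $U_\tau$ does too, then $f(x)\in U_{\sigma\cup\tau}\cap I$. So $\sigma$,
$\tau$ and $\sigma\cup\tau$ all belong to $K_I$, and (F) gives
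\[
[\sigma,x]_I=[\sigma\cup\tau,x]_I=[\tau,x]_I .
\]
Call this common class $h(x)$. Now let $\gamma:[0,1]\to f\inv(I)$ be a path. Each
$t\in[0,1]$ has an interval neighborhood that $\gamma$ maps into one of the open
sets $f\inv(U_\sigma)$, and by (P) the function $h\circ\gamma$ is constant on that
neighborhood. A locally constant function on $[0,1]$ is constant. Thus $h(x)$
depends only on $[x]_I$, and so does its image $[\sigma,x]_{I^\e}$ in $M(I^\e)$.

\smallskip
\emph{Step 3: the diagrams commute.}
The structure maps of $M$ and $R$ change only the subscript, so they commute with
the formulas for $\phi$ and $\psi$. This is naturality. The two composites are
\[
[\sigma,x]_I\longmapsto[x]_{I^\e}\longmapsto[\sigma,x]_{I^{2\e}},
\qquad
[x]_I\longmapsto[\sigma,x]_{I^\e}\longmapsto[x]_{I^{2\e}},
\]
where in the first we evaluate $\psi_{I^\e}$ by choosing the simplex that was just
erased. These are $M[I\subseteq I^{2\e}]$ and $R[I\subseteq I^{2\e}]$, as
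Definition~\ref{def:interleaving} requires.
\end{proof}

\section{Mapper and Unions of Cover Elements}
\label{sec:examples}

This section is not needed for Theorem~\ref{thm:main}. It concerns the stage of
the original argument that we have removed.

\subparagraph*{Review of the prior argument.}
Let $N(I)=\bigcup_{\sigma\in K_I}U_\sigma$. Lemma~7.1 of~\cite{MW} asserts that
\begin{equation}
\label{eq:union}
M(I)\cong\pi_0f\inv(N(I))
\end{equation}
for every open set $I$. Its proof follows a path in $f\inv(N(I))$ by a zigzag of
simplices of $K_I$. However, the image of the path may pass from one cover
element to another through an overlap that misses $I$. The simplex of that
overlap is then not in $K_I$.

\subparagraph*{Counterexamples.}
In both examples below, $\X$ is a compact piecewise-linear arc, $f$ is the
inclusion, and the cover consists of two convex sets, so it is good.

\begin{example}
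\label{ex:line}
Let $\X=[0,3]\subseteq\R$, $U_1=(-1,2)$, $U_2=(1,4)$ and $I=(0,1)\cup(2,3)$. Then
$I$ meets $U_1$ and $U_2$ but not $U_1\cap U_2$, so $K_I$ has two vertices and no
edge. Each $f\inv(U_i)$ is nonempty and path connected, so $M(I)$ has two
elements. But $f\inv(N(I))=\X$ has one path component.
\end{example}

\begin{example}
\label{ex:plane}
In the plane, $I$ can be a disk. Let
\[
\X=([0,4]\times\{0\})\cup(\{0\}\times[0,4]),\quad
U_1=(-1,5)\times(-1,1),\quad U_2=(-1,1)\times(-1,5),
\]
and let $I$ be the open disk of radius $4$ about $(4,4)$. Its center is at
distance $3$ from each $U_i$, and at distance $3\sqrt2>4$ from $U_1\cap U_2$. As
before, $M(I)$ has two elements and $\pi_0f\inv(N(I))$ has one.
\end{example}

\subparagraph*{When the formula holds.}
Suppose that $\sigma\cup\tau\in K_I$ whenever $\sigma,\tau\in K_I$ and
$U_\sigma\cap U_\tau\neq\emptyset$. Then Step~2, with simplices chosen from $K_I$,
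applies to all points and paths of $f\inv(N(I))$. It gives an inverse to
$[\sigma,x]_I\mapsto[x]_{N(I)}$, so \eqref{eq:union} holds. This includes the
usual setting of Reeb graphs, in which $I$ and the $U_\alpha$ are intervals,
because three pairwise intersecting intervals have a common point. Our proof
needs no such condition, since for $x\in f\inv(I)$ the common point is $f(x)$.

\section{Discussion}
\label{sec:discussion}

The metric enters the proof only through the inclusion $U_\sigma\subseteq I^\e$
for $\sigma\in K_I$. This inclusion, and hence the interleaving, persists at
$\e=\res(\UU)$ when $0<\res(\UU)<\infty$. Indeed, $I$ is open, so a point of
$U_\sigma\cap I$ can be moved slightly toward any other point of $U_\sigma$
without leaving $I$. Moreover, only $\phi$ needs a thickening at all, since Step~2
produces a map $R(I)\to M(I)$.

For this mapper functor, the bound cannot be replaced by $c\cdot\res(\UU)$ with a
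constant $c<1$. Let $\X$ be a point mapped to $0\in\R$, and let
$\UU=\{(-\delta,1-\delta)\}$ with $0<\delta<1$, so that $\res(\UU)=1$. For
$\e<1-\delta$ and $I=(\e,1-\delta)$, the set $M(I)$ is nonempty while $R(I^\e)$ is
empty. No map $\phi_I$ exists, and therefore $d_I(R,M)\geq1-\delta$.

\end{document}
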